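# A short proof of the splitting theorem for Kähler manifolds with two constant Ricci eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Apostolov, Drăghici and Moroianu proved that a compact Kähler manifold whose Ricci tensor has two distinct constant non-negative eigenvalues is locally a product of two Kähler–Einstein manifolds. We give an elementary proof. Along a leaf of either eigenbundle, the inverse of a Gram matrix of the transverse metric is pluriharmonic. This forces the leaf to have non-negative Ricci curvature. Bochner's formula, applied to one function at one point, then finishes the proof. The method also extends the theorem to complete manifolds.

## 1. Introduction

Manifolds are smooth, connected and without boundary. The main theorem of [ADM] is the following.

**Theorem 1** (Apostolov–Drăghici–Moroianu). *Let $(M,g,J)$ be a compact Kähler manifold whose Ricci tensor has exactly two distinct eigenvalues $\lambda,\mu$, both constant and non-negative. Then the universal cover of $(M,g,J)$ is the product of two simply connected Kähler–Einstein manifolds with Einstein constants $\lambda$ and $\mu$.*

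(The statement in [ADM] calls these constants the scalar curvatures of the factors.)

### Previous work

The proof in [ADM] reverses $J$ on one eigenbundle and shows that the resulting almost Kähler structure is integrable. Its core is an identity for the Laplacian of the difference between the $*$-scalar curvature and the scalar curvature. The identity is derived from the unitary decomposition of the curvature, an identity of Gray, and Weitzenböck formulas for 2-forms and for the full curvature tensor. Its integral is the formula with which Sekigawa [S] proved the Goldberg conjecture for non-negative scalar curvature; see also the survey [AD].

The same identity underlies recent work such as [X]. I know of no earlier proof of Theorem 1, in all dimensions, that avoids it.

### What is new

The proof in Section 2 uses no almost Kähler geometry, no integration, and no curvature other than Ricci curvature. Apart from the theorems of Frobenius and de Rham, it needs only the two textbook formulas (1) and (2) below. It treats zero and positive eigenvalues alike and assumes no result of [ADM].

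Replacing the maximum principle by Yau's Liouville theorem gives a stronger statement, which I have not found in the literature. It is not used in the proof of Theorem 1.

**Theorem 2.** *Let $M$ be a complete Kähler manifold, and let $TM=E\oplus F$ be an orthogonal splitting into smooth, $J$-invariant, integrable subbundles.*

1. *If $\operatorname{Ric}(X,X)\ge0$ for all $X\in E$, then the leaves of $F$ are totally geodesic.*
2. *If $\operatorname{Ric}\ge0$, then $E$ and $F$ are parallel, and the universal cover of $M$ splits accordingly as a Kähler product.*

*In particular, Theorem 1 holds with "complete" in place of "compact".*

For the eigenbundles of a compact manifold with two constant Ricci eigenvalues, part 1 is stated in [ADM, Remark 4].

### Sources of the ideas

The integrability of the eigenbundles comes from the closedness of the Ricci form, as in [ADM].

The holomorphic variation of the transverse complex structure along a leaf, and the resulting curvature sign of the normal bundle, are familiar from Monge–Ampère foliations [BK, Bu, KP]. There they are combined with Ahlfors' lemma on leaves that are assumed to be parabolic. For Kähler surfaces, leafwise holomorphic functions of this kind appear in [AAD] and [DP].

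Step 3 is the simplest case of Yau's gradient estimate [Y], with no cutoff function.

The observation that joins these ideas is that a single matrix supplies both a positive harmonic function on each leaf and the Ricci bound needed to show that this function is constant.

### Conventions and standard formulas

Put $\omega=g(J\cdot,\cdot)$ and $\rho=\operatorname{Ric}(J\cdot,\cdot)$. Both forms are closed. We regard $TM$ as a holomorphic vector bundle, with $i$ acting as $J$ and with Hermitian metric $h=g-i\omega$. For any local holomorphic frame $(s_a)$,

$$\rho=-i\partial\bar\partial\log\det\big(h(s_a,s_b)\big).\tag{1}$$

If $L$ is a complex submanifold, the same formula applied to a holomorphic frame of $TM|_L$ gives the restriction $\rho|_L$.

With $\Delta=\operatorname{tr}\operatorname{Hess}$, Bochner's formula for a function $f$ on a Riemannian manifold is

$$\tfrac12\Delta|\nabla f|^2=|\operatorname{Hess}f|^2+\langle\nabla f,\nabla\Delta f\rangle+\operatorname{Ric}(\nabla f,\nabla f).\tag{2}$$

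De Rham's theorem says that a parallel orthogonal splitting of the tangent bundle of a complete simply connected Riemannian manifold comes from a Riemannian product. See [Be] for these facts.

## 2. Proof of Theorem 1

### Step 1. Product charts

Let $E$ and $F$ be the eigenbundles of $\lambda$ and $\mu$. They are smooth, orthogonal and $J$-invariant. They are the kernels of the closed forms $\rho-\lambda\omega$ and $\rho-\mu\omega$, so they are integrable. Indeed, if $\sigma$ is a closed 2-form and $X,X'$ are sections of its kernel, then

$$0=d\sigma(X,X',\cdot)=-\sigma([X,X'],\cdot).$$

By Frobenius, each point $p$ is the centre of a *product chart*: a system of real coordinates $(x,y)$ in which the fields $\partial_{x_c}$ span $E$ and the fields $\partial_{y_a}$ span $F$. The slices $y=\text{const}$ are complex submanifolds, because $JE=E$.

For a section $X$ of $E$ and a vector $Y\in F$, put

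$$S(X,Y)=(\mathcal L_Xg)(Y,Y)=2g(\nabla_YX,Y).$$

Since $E\perp F$, this is tensorial in $X$. It is quadratic in $Y$. In a product chart,

$$S(X,Y)=\sum_{a,b}Y^aY^b\,X\big(g(\partial_{y_a},\partial_{y_b})\big)\qquad\text{for }Y=\sum_a Y^a\partial_{y_a},\tag{3}$$

as one sees by taking $X=\partial_{x_c}$. Thus $S=0$ means that the $F$-block of the metric does not depend on $x$. This is what we shall prove.

### Step 2. A pluriharmonic matrix

Let $r$ be the complex rank of $F$. Write $y=(u_1,\dots,u_r,v_1,\dots,v_r)$, and put $U_j=\partial_{u_j}$ and $V_j=\partial_{v_j}$. Call the chart *adapted* if, at its centre $p$,

$$\omega(U_j,U_k)=0,\qquad \omega(U_j,V_k)=\delta_{jk}.\tag{4}$$

Given any unitary basis $e_1,\dots,e_r$ of $F_p$, a linear change of $y$ makes $U_j=e_j$ and $V_j=Je_j$ at $p$. The chart is then adapted.

The next lemma is local. It uses only that $E$ and $F$ are complementary, orthogonal, $J$-invariant and integrable.

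**Lemma.** *In a sufficiently small adapted chart, let $L=\{y=0\}$, with its induced Kähler metric. On $L$ define the positive definite real symmetric matrices*

$$G=\big(g(U_j,U_k)\big),\qquad H=G^{-1}.$$

*Then:*

**(a)** *$H$ is the imaginary part of a holomorphic matrix function. In particular, its entries are pluriharmonic, hence harmonic.*

**(b)** *$\operatorname{Ric}_L(X,X)\ge\operatorname{Ric}(X,X)$ for all $X\in TL$.*

*Proof.* (a) Since $\omega(E,F)=0$, we have

$$0=d\omega(\partial_{x_c},\partial_{y_a},\partial_{y_b})=\partial_{x_c}\,\omega(\partial_{y_a},\partial_{y_b}).$$

So (4) holds everywhere on $L$. Hence $h(U_j,U_k)=G_{jk}$, and $U_1,\dots,U_r$ is a complex frame of $F|_L$. Write $V_k=\sum_lZ_{lk}U_l$ with $Z$ a complex matrix. Using (4) and $\omega(U_j,JU_l)=G_{jl}$, we get

$$\delta_{jk}=\omega(U_j,V_k)=\sum_lG_{jl}\operatorname{Im}Z_{lk}.$$

Therefore $H=\operatorname{Im}Z$.

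To see that $Z$ is holomorphic, choose holomorphic coordinates $(z,w)$ near $p$, with $w\in\mathbb C^r$ and $L=\{w=0\}$. The nearby slices $y=\text{const}$ are graphs $w=\varphi(z,y)$, with $\varphi$ smooth. They are complex submanifolds, so $\varphi$ is holomorphic in $z$, and hence so is each $\partial\varphi/\partial y_a$. Since $\varphi(z,0)=0$, at points of $L$ we have

$$dw=\sum_a\frac{\partial\varphi}{\partial y_a}(z,0)\,dy_a .$$

Thus the $r\times r$ matrices $P$ and $Q$, with columns $dw(U_j)$ and $dw(V_j)$ respectively, are holomorphic on $L$. Along $L$ the map $dw$ is complex linear with kernel $E$. So $P$ is invertible and $Q=PZ$. Hence $Z=P^{-1}Q$ is holomorphic.

(b) The sections $\tilde U_j=\sum_kP_{kj}\,\partial_{w_k}$ of $TM|_L$ are holomorphic, and $\tilde U_j-U_j\in\ker dw=TL$. The holomorphic frame $(\partial_{z_a},\tilde U_j)$ therefore has the same Gram determinant as $(\partial_{z_a},U_j)$. Because $U_j\perp TL$, this determinant is

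$$\det\big(h(\partial_{z_a},\partial_{z_b})\big)\cdot\det G .$$

Applying (1) to $M$ and to $L$, we find that the Ricci form of $L$ is

$$\rho_L=\rho|_L-i\partial\bar\partial\log\det H .$$

The last term, with its minus sign, is a non-negative $(1,1)$-form. Indeed, $\partial\bar\partial H=0$ by (a), so for $\xi\in T^{1,0}L$,

$$-(\partial\bar\partial\log\det H)(\xi,\bar\xi)=\operatorname{tr}\big(H^{-1}(\xi H)H^{-1}(\bar\xi H)\big)=\operatorname{tr}(AA^*)\ge0,$$

where $A=H^{-1/2}(\xi H)H^{-1/2}$. ∎

### Step 3. The maximum principle

Since $M$ is compact, $|S(X,Y)|$ attains a maximum $m$ over all pairs of unit vectors $X\in E_q$, $Y\in F_q$, with $q\in M$. Suppose it is attained at $X_0\in E_p$, $Y_0\in F_p$.

Complete $e_1=Y_0$ to a unitary basis of $F_p$, and take the corresponding adapted chart. Then $H(p)$ is the identity matrix. On $L$ put

$$f=\log H_{11},\qquad W=\sum_jH_{j1}U_j,$$

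so that $W(p)=Y_0$. For $X\in TL$ we have $H=HGH$ and $XH=-H(XG)H$. Taking the upper left entries and using (3) gives

$$H_{11}=|W|^2,\qquad XH_{11}=-S(X,W).\tag{5}$$

Hence $Xf=-S(X,W/|W|)$.

For the rest of this step, all derivatives are intrinsic to $L$. We have just shown that $|\nabla f|\le m$ on $L$, with equality at $p$. So $|\nabla f|^2$ has a maximum at $p$.

By part (a) of the Lemma, $e^f=H_{11}$ is harmonic, that is,

$$\Delta f=-|\nabla f|^2 .$$

In particular $\nabla\Delta f=0$ at $p$. By part (b), $\operatorname{Ric}_L\ge\lambda g\ge0$. Bochner's formula (2) at $p$ now gives

$$0\ \ge\ \tfrac12\Delta|\nabla f|^2\ \ge\ |\operatorname{Hess}f|^2 .$$

So $\operatorname{Hess}f$ vanishes at $p$, and

$$m^2=|\nabla f|^2(p)=-\Delta f(p)=0 .$$

Thus $S=0$ on $M$.

### Step 4. The splitting

By (3), in every product chart the $F$-block of $g$ is independent of $x$. Since $\mu\ge0$, we may exchange the roles of $E$ and $F$, so the $E$-block is independent of $y$. Thus locally $g=g_1(x)+g_2(y)$, and $E$ and $F$ are parallel.

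By de Rham's theorem, the universal cover of $M$ is a Riemannian product $M_1\times M_2$ of simply connected manifolds tangent to the lifts of $E$ and $F$. The tensor $J$ is parallel and preserves $E$ and $F$, so it is the product of Kähler structures on the factors. The Ricci tensors of the factors are the restrictions of $\operatorname{Ric}$, namely $\lambda g_1$ and $\mu g_2$. This proves Theorem 1. ∎

## 3. Complete manifolds

We use Yau's Liouville theorem [Y]: *a positive harmonic function on a complete Riemannian manifold with non-negative Ricci curvature is constant.*

*Proof of Theorem 2.* We may assume that $E$ and $F$ are both non-zero. Product charts, the tensor $S$, the Lemma and formula (5) are all available under the present hypotheses.

Assume that $\operatorname{Ric}\ge0$ on $E$. Fix any $p\in M$ and any unit vector $Y_0\in F_p$. As in Step 3, choose an adapted chart from a unitary basis with $e_1=Y_0$.

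Let $\Lambda$ be the universal cover of the leaf of $E$ through $p$, with the induced metric. It is complete. Indeed, the unit speed geodesics of the leaves are given by the flow of a smooth vector field on the unit sphere bundle of $E$. Since $M$ is complete, each trajectory stays in a compact set for bounded time, and so it exists for all time.

On the overlap of two product charts, $y'$ is locally a function of $y$ alone. Along a leaf, the frames $(\partial_{y_a})$ and $(\partial_{y'_a})$ therefore differ by a locally constant matrix. Since $\Lambda$ is simply connected, the frame $(U_j,V_j)$ extends to a frame of the pullback of $F$ to $\Lambda$ that has locally constant coefficients in every product chart.

As in the proof of the Lemma, the relations (4) persist along $\Lambda$. So near each point this frame is the frame of an adapted chart. By the Lemma, $H_{11}$ is a positive harmonic function on all of $\Lambda$, and $\operatorname{Ric}_\Lambda\ge0$. By Yau's theorem $H_{11}$ is constant. Then (5) gives $S(X,Y_0)=0$ for all $X\in E_p$.

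As $p$ and $Y_0$ were arbitrary, $S=0$. For a section $Y$ of $F$ we have $S(X,Y)=-2g(X,\nabla_YY)$, so the leaves of $F$ are totally geodesic. This proves part 1.

If $\operatorname{Ric}\ge0$, the same argument applies with $E$ and $F$ exchanged, and Step 4 gives part 2. The last assertion follows because, by Step 1, the two Ricci eigenbundles are integrable. ∎

## 4. An example

The following known example illustrates the Lemma and shows that the sign hypothesis in Theorem 2 cannot be dropped. It is the homogeneous Kähler surface $\mathbf F^4$ discussed in [ADM] and [AAD].

For $\tau=s+it$ in the upper half-plane and $(u,v)\in\mathbb R^2$, take $\tau$ and $w=u+\tau v$ as holomorphic coordinates, and set

$$g=\frac{|d\tau|^2}{t^2}+\frac{|du+\tau\,dv|^2}{t},\qquad \omega=\frac{ds\wedge dt}{t^2}+du\wedge dv .$$

The Gram determinant of the holomorphic coordinate frame is $t^{-3}$. By (1), the Ricci eigenvalues are $-\tfrac32$ on $E=\operatorname{span}(\partial_s,\partial_t)$ and $0$ on $F=\operatorname{span}(\partial_u,\partial_v)$.

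Here $Z=\tau$ and $H=t$. The leaves of $E$ have curvature $-1>-\tfrac32$, in agreement with the Lemma. They are hyperbolic planes, on which $H$ is a non-constant positive harmonic function, and $E$ and $F$ are not parallel.
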